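\documentclass[12pt]{amsart}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathsf{e}}
\title{Hausdorff complete symplectic realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract} We compare the integrability of a Poisson manifold with the existence of a complete symplectic realization whose total space is Hausdorff. We prove that the latter property lies strictly between integrability and the existence of a Hausdorff symplectic groupoid, even for closed Poisson manifolds of corank one. We also find two settings in which such a realization does produce a Hausdorff symplectic groupoid: (i) nowhere vanishing Poisson structures on closed orientable 3-manifolds and (ii) real analytic realizations with connected fibers.
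\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Symplectic realizations make it possible to study a degenerate Poisson bracket by means of a nondegenerate one. They always exist \cite{kar,wei}, but only the complete ones reflect the global dynamics of the bracket. A fundamental theorem of Crainic and Fernandes \cite{cf2} says that a Poisson manifold has a complete symplectic realization if and only if it is integrable. There is a catch in this statement. The realization which it provides is a symplectic groupoid, and the arrow space of a Lie groupoid is allowed to be non-Hausdorff. So the theorem does not tell us when there is a complete realization by a symplectic manifold in the usual sense of the word.

This leads us to consider three properties of a Poisson manifold $M$:
\begin{itemize}
\item[(H)] $M$ is integrable by a Hausdorff symplectic groupoid;
\item[(R)] $M$ has a Hausdorff complete symplectic realization;
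\item[(I)] $M$ is integrable.
\end{itemize}
The solid arrows in the next diagram are known implications. The problem that we address is whether one of the dotted arrows holds as well, which would give a Hausdorff version of the theorem of Crainic and Fernandes:
\[ \xymatrix{ \text{(H)} \ar@<.6ex>[rr] && \text{(R)} \ar@<.6ex>[rr] \ar@{.>}@<.6ex>[ll]^-{?} && \text{(I).} \ar@{.>}@<.6ex>[ll]^-{?} } \]
Property (H) was studied for regular Poisson manifolds by Alcalde Cuesta and Hector \cite{ah1,ah2} in terms of vanishing cycles and their areas. It was studied in general by del Hoyo and L\'opez Garcia \cite{hl}, who also discuss its consequences for realizations. In particular, it is known that (I) does not imply (H). To our knowledge, the position of (R) between the two had not been determined. Our main result is that both dotted arrows fail (see Theorem \ref{three}, Proposition \ref{both} and Theorem \ref{five}):

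\begin{thm}\label{main} Property {\em (R)} is equivalent neither to {\em (I)} nor to {\em (H)}, even among closed regular Poisson manifolds of corank one. More precisely:
\begin{enumerate}
\item for a nowhere vanishing Poisson structure on a closed orientable 3-manifold, {\em (R)} is equivalent to {\em (H)}; every orientable foliation with a Reeb component on such a manifold underlies a Poisson structure which satisfies {\em (I)} but not {\em (R)};
\item there is a closed 5-manifold with a Poisson structure of constant rank four which satisfies {\em (R)} and whose cotangent Lie algebroid is not integrable by any Hausdorff Lie groupoid.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proven in Section \ref{sec:main}. There we also express (R) in dimension three as an explicit condition on the Reeb components, and we obtain closed examples in all higher dimensions, see Corollary \ref{alldim}. The mechanism is the following. An arrow which is a limit of units has to act trivially on a Hausdorff realization. In a Hausdorff groupoid, such an arrow has to be a unit, and this also constrains the arrows around it. The first requirement is restrictive, but less so than the second.

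In Section \ref{sec:further} we look more closely at the two gaps. The gap between (H) and (R) disappears if the realization is real analytic and has connected fibers, see Theorem \ref{analytic}. As for the gap between (R) and (I), we do not obtain a criterion valid for all Poisson manifolds. We show instead that the most natural candidate, namely the uniform discreteness of the limits of units, is not sufficient, see Proposition \ref{torsion}.

\section{Preliminaries}

\subsection{Lie groupoids}
Our reference for Lie groupoids and foliations is \cite{mm}. Manifolds are Hausdorff, with the only exception of the arrow spaces of Lie groupoids and the spaces built from them. Closed manifolds are connected. The source and target maps of a Lie groupoid $G\rightrightarrows M$ are denoted by $\mathtt{s}$ and $\mathtt{t}$, the unit at $x$ by $1_x$ and the isotropy group at $x$ by $G_x$. Two arrows $g,h$ are equal exactly when they have the same source and $gh^{-1}$ is a unit. Hence {\em $G$ is Hausdorff if and only if its set of units is closed}. We call the points in the closure of this set {\em limits of units}. Since every arrow lies on a local bisection, a conjugate of a limit of units is again a limit of units.

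\subsection{Poisson structures and complete realizations}
Let $(M,\pi)$ be a Poisson manifold. We write $\pi^\sharp\alpha=i_\alpha\pi$ and $X_f=\pi^\sharp df$. The cotangent Lie algebroid $T^*M$ has anchor $\pi^\sharp$ and bracket
\[ [\alpha,\beta]=\mathcal{L}_{\pi^\sharp\alpha}\beta-i_{\pi^\sharp\beta}d\alpha. \]
If it is integrable, then its source-simply-connected integration $\Sigma=\Sigma(M)$ carries a multiplicative symplectic form $\Omega$. Every other integration $G$ receives a morphism $\Sigma\rightarrow G$ which is a local diffeomorphism.

We regard a symplectic manifold $(S,\sigma)$ as a Poisson manifold by the rule $i_{X_f}\sigma=df$. A {\em symplectic realization} of $M$ is a surjective Poisson submersion $\mu:(S,\sigma)\rightarrow M$. It is {\em complete} if $X_{\mu^*f}$ is complete whenever $X_f$ is. The target map of a symplectic groupoid has this property, so (H) implies (R). The implication from (R) to (I) is part of the following result.

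\begin{thm}[\cite{cdw,mw,cf2}, see also \cite{cfm}]\label{cf} Let $\mu:(S,\sigma)\rightarrow M$ be a complete symplectic realization. Then $M$ is integrable and the infinitesimal action $df\mapsto X_{\mu^*f}$ integrates to a smooth action $\mathcal{A}:\Sigma\times_M S\rightarrow S$. This action satisfies $\mathcal{A}^*\sigma=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\sigma$. \end{thm}

\subsection{Regular Poisson structures}\label{subsec:reg}
Suppose that $\pi$ has constant rank. Let $\F$ be its symplectic foliation and let $\nu^*=\ker\pi^\sharp$ be the conormal bundle of $\F$. Choose a 2-form $\omega$ on $M$ which extends the leafwise symplectic form. Then $\tau(v)=i_v\omega$ defines a splitting $\tau:T\F\rightarrow T^*M$ of the anchor. Cartan's formula gives
\begin{equation}\label{curv} [\tau v,\tau w]=\tau[v,w]+i_wi_vd\omega,\qquad [\tau v,\xi]=\mathcal{L}_v\xi, \end{equation}
for all $v,w\in\Gamma(T\F)$ and $\xi\in\Gamma(\nu^*)$. The second expression is the Bott connection. Let $D$ be a map from a disc or a sphere into a leaf, based at $x$. The Bott connection trivializes $D^*\nu^*$, so the $\nu^*$-valued form $(v,w)\mapsto i_wi_vd\omega$ has an integral over $D$, which we denote by $\int_Dd\omega\in\nu_x^*$. The integrals over spheres form the {\em monodromy group} $N_x\subset\nu^*_x$. According to \cite{cf1,cf2}, $M$ is integrable if and only if some neighborhood of the zero section of $\nu^*$ contains no nonzero element of these groups. In that case, $N_x$ is the kernel of $\exp:\nu^*_x\rightarrow\Sigma_x$.

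Assume that $M$ is integrable and let $L$ be the leaf through $x$. Then $\mathtt{t}:\mathtt{s}^{-1}(x)\rightarrow L$ is a principal $\Sigma_x$-bundle and $\tau$ is a connection on it. Parallel transport assigns to each leafwise path $\gamma$ an arrow $P(\gamma)\in\Sigma$ with the same endpoints. This assignment is smooth in families and it takes concatenations to products. The identity component of $\Sigma_x$ is the abelian group $\exp(\nu^*_x)$, so the holonomy around the boundary of a disc is determined by the integral of the curvature. In view of \eqref{curv}, we get
\begin{equation}\label{disc} P(\partial D)=\e\left(\int_Dd\omega\right), \end{equation}
where $\e(\xi)=\exp(\pm\xi)$ with a fixed sign that depends only on conventions. Since $\mathtt{s}^{-1}(x)$ is simply-connected, each arrow determines a homotopy class of leafwise paths, and the arrows in the class of $\gamma$ are exactly those of the form $P(\gamma)\e(\xi)$.

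Now let the corank be one and let $T$ be an embedded transversal arc, parametrized by $t\mapsto x(t)$. We denote by $dt\in\nu^*_{x(t)}$ the covector which takes the value 1 on $x'(t)$.

\begin{lem}\label{chart} Let $\gamma_t$ be a smooth family of leafwise paths which start at $x(t)$ and end on $T$.
\begin{enumerate}
\item The map $(t,r)\mapsto P(\gamma_t)\e(r\,dt)$ is a local diffeomorphism into $\Sigma_T:=\mathtt{s}^{-1}(T)\cap\mathtt{t}^{-1}(T)$.
\item Suppose that the $\gamma_t$ are loops which bound a smooth family of leafwise discs $D_t$. Then
\[ P(\gamma_t)=\e\big((A'(t)-B(t))\,dt\big), \]
where $A(t)=\int_{D_t}\omega$ and $B(t)=\int_{\Sp^1}\omega(\partial_t\gamma_t,\partial_u\gamma_t)\,du$.
\end{enumerate} \end{lem}
\begin{proof} As $T$ is transverse to the orbits, $\Sigma_T$ is a submanifold of dimension two. The map in (1) is an immersion, because the source map recovers $t$ and $\e$ is an immersion on each fiber. This proves (1). The normal component of $\partial_tD_t$ is parallel for the Bott connection. So $\int_{D_t}d\omega$ takes on $x'(t)$ the value $\int_{D_t}i_{\partial_tD_t}d\omega$, which is $A'(t)-B(t)$ by the formulas of Cartan and Stokes. Now (2) follows from \eqref{disc}. \end{proof}

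\subsection{Reeb components}\label{subsec:reeb}
Let $\F$ be an orientable foliation by surfaces of a closed orientable 3-manifold. A {\em Reeb component} is a saturated solid torus $R$ whose foliation is homeomorphic to the Reeb foliation of $D^2\times\Sp^1$. In this model the boundary is a leaf and the other leaves are graphs over the open disc. These planes are the fibers of a submersion $p:\operatorname{int}R\rightarrow\Sp^1$ which induces an isomorphism of fundamental groups. The meridian of $\partial R$ has trivial holonomy on the inner side.

Since $\F$ is transversely orientable, a transversal arc which enters $R$ can never leave it. So an arc of this kind crosses the boundaries of at most two Reeb components and, by compactness, there are only finitely many Reeb components. We need Novikov's theorem in the following form.

\begin{thm}[\cite{nov}, {\cite[Ch.~9]{cc}}]\label{nov} Let $\gamma_t$, $0\leq t<\delta$, be a family of leafwise loops such that the curves $t\mapsto\gamma_t(u)$ are transverse to $\F$. Suppose that $\gamma_t$ is null-homotopic in its leaf for $t>0$ but not for $t=0$. Then $\gamma_0$ lies on the boundary of a Reeb component which contains $\gamma_t$ for small $t>0$. \end{thm}

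\section{Proof of the main result}\label{sec:main}

\subsection{The kernel of a realization}
We first extract an obstruction to (R) which makes sense for every Poisson manifold. Let $\mu:S\rightarrow M$ be a Hausdorff complete symplectic realization.

\begin{defi} The {\em kernel} of $\mu$ is the subgroupoid $K\subset\Sigma$ formed by the arrows $g\in\Sigma_x$, $x\in M$, which act trivially on $\mu^{-1}(x)$. \end{defi}

\begin{lem}\label{kernel} The following statements hold.
\begin{enumerate}
\item $K$ is closed in $\Sigma$.
\item Every $q_0\in S$ has a neighborhood $V$, and $1_{\mu(q_0)}$ has a neighborhood $\mathcal{U}$, such that an arrow of $\mathcal{U}$ which fixes a point of $V$ is a unit. In particular, some neighborhood of the units contains no other element of $K$.
\end{enumerate} \end{lem}
\begin{proof} Let $g_n\in K$ converge to $g$. Then $\mathtt{s}(g)=\mathtt{t}(g)$. Given $q$ over this point, we can choose $q_n\rightarrow q$ with $\mu(q_n)=\mathtt{s}(g_n)$, because $\mu$ is a submersion. The sequence $q_n=g_nq_n$ converges both to $q$ and to $gq$. Since $S$ is Hausdorff, $gq=q$.

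The infinitesimal action is injective at every point, since $\mu$ is a submersion and $\sigma$ is nondegenerate. Therefore the map $\Sigma\times_MS\rightarrow S\times S$, $(g,q)\mapsto(gq,q)$, is an immersion at $(1_{\mu(q_0)},q_0)$, and so it is injective near this point. If $gq=q$, then $(g,q)$ and $(1_{\mu(q)},q)$ have the same image. This gives (2). \end{proof}

\begin{coro}\label{obs} If $M$ satisfies {\em (R)}, then the limits of units which lie in $\Sigma_x$ generate a discrete subgroup of $\Sigma_x$, for every $x\in M$. \qed \end{coro}

\begin{exa}\label{twospheres} Let $\omega_1,\omega_2$ be the standard area forms of total area one on the factors of $\Sp^2\times\Sp^2$, and pick $n\in\Sp^2$. Let $M$ be obtained from $\Sp^2\times\Sp^2\times\R$ by deleting the sets $\{n\}\times\Sp^2\times(-\infty,0]$ and $\Sp^2\times\{n\}\times[0,\infty)$. We equip the level sets of the last coordinate $t$ with the forms $e^t(\omega_1+\sqrt2\,\omega_2)$. The monodromy group is $\Z e^tdt$ for $t>0$, it is $\sqrt2\,\Z e^tdt$ for $t<0$ and it is trivial for $t=0$. So $M$ is integrable. At $t=0$ both $\e(dt)$ and $\e(\sqrt2\,dt)$ are limits of units, and hence (R) fails. \end{exa}

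\subsection{The case of closed 3-manifolds}
In this subsection $M$ is a closed orientable 3-manifold and $\pi$ vanishes nowhere. So $\pi$ amounts to an oriented foliation $\F$ with a leafwise area form. The idea of testing separation properties by means of the areas of vanishing discs goes back to \cite{ah1,ah2}, where it is applied to groupoids. What we need here is that these areas obstruct realizations of every dimension as well.

We fix the following data for each Reeb component $R$. Take a collar of $\partial R$ made of transversal arcs and let $x(t)$, $0\leq t\leq t_0$, be one of them, with $x(0)\in\partial R$. By cutting $\partial R$ along a meridian $\gamma_0$ through $x(0)$ we get a map $\Phi_0:\Sp^1\times[0,1]\rightarrow\partial R$, both of whose ends are $\gamma_0$. If $t_0$ is small, $\Phi_0$ lifts along the collar to a smooth family of leafwise maps $\Phi_t$, $0\leq t\leq t_0$. The ends of $\Phi_t$ are the lifts $\gamma_t$ and $\gamma_{h(t)}$ of $\gamma_0$ through $x(t)$ and $x(h(t))$, where $h$ is the holonomy of a longitude.

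A fixed point $t>0$ of $h$ would give a loop which lies in a plane leaf and generates $\pi_1(R)$. So there are none and, reversing the longitude if necessary, we can assume that $h(t)<t$ for $t>0$. For $t>0$ we let $A(t)$ be the integral of $\omega$ over a leafwise disc bounded by $\gamma_t$. It does not depend on the disc, because the leaf is a plane, and it is smooth in $t$.

\begin{defi} The Reeb component $R$ is {\em steep} if $|A'(t)|\rightarrow\infty$ as $t\rightarrow0$. \end{defi}

By Stokes' theorem, $a(t):=A(h(t))-A(t)$ equals $\pm\int\Phi_t^*\omega$. Thus $a$ is smooth on $[0,t_0]$ and $|a(0)|$ is the area of $\partial R$. By iteration,
\begin{equation}\label{iter} A(h^n(t))=A(t)+\sum_{j=0}^{n-1}a(h^j(t)). \end{equation}
In particular, $A$ is unbounded near $0$, and therefore so is $A'$.

\begin{thm}\label{three} The following are equivalent:
\begin{enumerate}
\item $M$ is integrable and all of its Reeb components are steep;
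\item $M$ is integrable and $\Sigma(M)$ is Hausdorff;
\item $M$ satisfies {\em (H)};
\item $M$ satisfies {\em (R)}.
\end{enumerate}
Moreover, $M$ is integrable whenever $\F$ has a Reeb component. \end{thm}

\begin{proof} We already know that (2) implies (3) and that (3) implies (4). The rest of the argument has four steps.

{\em Step 1. The monodromy groups.} If no leaf is a sphere, then all leaves are aspherical, so the groups $N_x$ vanish and $M$ is integrable. If some leaf is a sphere, then the global stability theorem of Reeb says that $\F$ is a fibration by spheres over a circle. In particular, there is no Reeb component, which proves the last assertion. In this second case $N_x$ is generated by the differential of the area of the leaves. The area has a critical point, and integrability forces its critical set to be open, so the area is constant. We conclude that $\e$ is injective on each fiber whenever $M$ is integrable.

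{\em Step 2. Condition (4) implies (1).} By Theorem \ref{cf}, $M$ is integrable. Suppose that $R$ is not steep. The function $B$ of Lemma \ref{chart} is continuous on $[0,t_0]$. Hence $A'-B$ has a finite limit along some sequence which tends to $0$, while it is unbounded near $0$. By the intermediate value theorem, there is a half-line $J\subset\R$ such that each $r\in J$ is a value of $A'-B$ at points $t$ arbitrarily close to $0$. At these points $P(\gamma_t)\e(-r\,dt)$ is a unit. So $P(\gamma_0)\e(-r\,dt)$ is a limit of units for every $r\in J$. These arrows generate a group which contains $\e(\nu^*_{x(0)})$, and this contradicts Corollary \ref{obs}.

{\em Step 3. Locating the limits of units.} Let $M$ be integrable and let $g\in\Sigma_y$ be a limit of units which is not a unit. Take a transversal arc $y(t)$, $|t|<\delta$, with $y(0)=y$. After conjugating by the transports along short paths in the plaques, we can suppose that $1_{y(t_n)}\rightarrow g$ for some $t_n\rightarrow0$. Write $g=P(c_0)\e(r_0\,dt)$, where $c_0$ is a leafwise loop. Lift $c_0$ along a transversal flow to leafwise paths $c_t$ which start at $y(t)$ and end on the arc. Lemma \ref{chart}(1) shows that, for large $n$,
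\begin{equation}\label{units} P(c_{t_n})\e(r_n\,dt)=1_{y(t_n)},\qquad r_n\rightarrow r_0. \end{equation}
If $c_0$ were null-homotopic in its leaf, we could take it to be constant. Then Step 1 would give $r_n=0$, and $g$ would be a unit. So $c_0$ is essential.

Let $O$ be the set of those $t$ for which $c_t$ is a loop that is null-homotopic in its leaf. It is open, because leafwise discs lift to nearby leaves. By \eqref{units} it contains the $t_n$, and it does not contain $0$. Theorem \ref{nov} applies at each endpoint in $(-\delta,\delta)$ of a component of $O$, so the arc crosses the boundary of a Reeb component there. By \S\ref{subsec:reeb}, there are at most two such endpoints. It follows that, after passing to a subsequence, all the $t_n$ lie in one component of $O$, of which $0$ is an endpoint. Hence $y\in\partial R$ and $y(t_n)\in\operatorname{int}R$ for some Reeb component $R$, and $c_0$ is null-homotopic in $R$.

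{\em Step 4. Condition (1) implies (2).} Suppose that $\Sigma$ is not Hausdorff, and take $g$ and $R$ as in Step 3. By conjugating with the transports along the lifts of a path in $\partial R$, we can assume that the inner half of our arc is the arc $x(t)$ fixed for $R$. The class of $c_0$ is a nonzero multiple of the meridian, so we can take $c_t=\gamma_t^m$ for $t\geq0$, with $m\neq0$. From \eqref{units}, Lemma \ref{chart}(2) and Step 1 we get
\[ m\big(A'(t_n)-B(t_n)\big)+r_n=0. \]
So $A'(t_n)$ converges and $R$ is not steep. \end{proof}

Next we show that steepness can be created or destroyed without changing the foliation. For this purpose we attach a 1-form to each Reeb component.

\begin{lem}\label{alpha} The forms $d(A\circ h^n)$ converge locally uniformly on $(0,t_0]$. Their limit descends to a continuous 1-form $\alpha_R$ on the circle $(0,t_0]/h$, whose integral is not zero. If $\alpha_R$ has no zeros, then $R$ is steep. If $\alpha_R$ changes sign, then $R$ is not steep. \end{lem}
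\begin{proof} Let $I=[h(t_0),t_0]$. The lengths of the intervals $h^j(I)$ add up to $t_0$. So the oscillation of $\log(h^j)'$ on $I$ is at most $t_0\sup|h''/h'|$ for every $j$. This is Denjoy's estimate, and it gives $(h^j)'\leq C|h^j(I)|$ on $I$, with $C$ independent of $j$. By \eqref{iter},
\[ (A\circ h^n)'=A'+\sum_{j=0}^{n-1}(a'\circ h^j)\,(h^j)' \]
converges uniformly on $I$, and hence on each $h^j(I)$. The limit form is $h$-invariant and its integral over $I$ is $-\lim a(h^n(t_0))=-a(0)\neq0$.

On $I$ we have $A'\circ h^n=(A\circ h^n)'/(h^n)'$, and $(h^n)'\rightarrow0$ uniformly. If $\alpha_R$ has no zeros, we deduce that $|A'(t)|\rightarrow\infty$ as $t\rightarrow0$. If $\alpha_R$ changes sign, then $A'$ has a zero in $h^n(I)$ for all large $n$. \end{proof}

\begin{prop}\label{both} Let $\F$ be an oriented foliation by surfaces of a closed orientable 3-manifold, and suppose that it has a Reeb component. Then $\F$ has a leafwise area form which satisfies {\em (I)} but not {\em (R)}. It also has one which satisfies {\em (H)}. \end{prop}
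\begin{proof} Start with any positive leafwise area form $\omega$, and let $R$ be a Reeb component. The map $p\circ x$ induces a local diffeomorphism $(0,t_0]/h\rightarrow\Sp^1$. Its degree is $\pm1$, since a longitude generates $\pi_1(R)$, so it identifies these two circles.

Let $\varphi$ be a positive smooth function on $\Sp^1$. By means of foliation charts and a partition of unity on $\Sp^1$, we obtain a nonnegative leafwise 2-form $\eta$, with compact support in $\operatorname{int}R$, whose integral over $p^{-1}(s)$ is $\varphi(s)$. For small $t$, the loop $\gamma_t$ winds once around each point of the support of $\eta$ in its leaf. This is clear in the model $D^2\times\Sp^1$, where the projection of $\gamma_t$ to $D^2$ is close to the boundary circle. So passing from $\omega$ to $\omega+\eta$ changes $A$ by $\pm\varphi\circ p\circ x$ near $0$, and it changes $\alpha_R$ by $\pm d\varphi$. Since a constant can be added to $\varphi$, we can add any smooth exact form to $\alpha_R$ in this way.

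A suitable large exact form makes $\alpha_R$ change sign. On the other hand, exact forms allow us to bring $\alpha_R$ uniformly close to the constant form with the same integral, which has no zeros. There are finitely many Reeb components and we can treat them independently. The result follows from Lemma \ref{alpha} and Theorem \ref{three}. \end{proof}

\subsection{The case of closed 2-forms}
We turn to part (2) of Theorem \ref{main}. Our example belongs to the class of regular Poisson manifolds whose leafwise symplectic form extends to a closed 2-form $\omega$. In this class a Hausdorff realization is supplied by a well-known construction, the coisotropic thickening of Gotay \cite{got}.

\begin{lem}\label{gotay} If $d\omega=0$, then $M$ satisfies {\em (R)}. \end{lem}
\begin{proof} Let $\mu:\nu^*\rightarrow M$ be the projection and put $\sigma=\mu^*\omega+d\lambda$, where $\lambda$ is the restriction of the tautological form of $T^*M$. If $t_i$ are the transverse coordinates of a foliation chart, then $\sigma=\omega+\sum dp_i\wedge dt_i$. This form is closed and nondegenerate. The solution of $i_V\sigma=\mu^*df$ is
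\[ V=X_f+\sum b_i\,\partial_{p_i},\qquad\text{where}\quad\sum b_i\,dt_i=df-i_{X_f}\omega. \]
So $V$ projects to $X_f$ and it is affine along the fibers. Hence $\mu$ is a Poisson map and $V$ is complete if $X_f$ is. \end{proof}

\begin{lem}\label{holonomy} Suppose that $d\omega=0$. Let $\gamma_t$, $|t|<\delta$, be a smooth family of leafwise paths with endpoints in a foliation chart $U$. Assume that $\gamma_t$ is a loop which is null-homotopic in its leaf for $t>0$, and that its endpoints lie in different plaques of $U$ for $t<0$. Then $T^*M$ has no Hausdorff integration. \end{lem}
\begin{proof} Let $G$ be a Hausdorff integration and let $g_t$ be the image of $P(\gamma_t)$ in $G$. By \eqref{disc}, $g_t$ is a unit for $t>0$, and so $g_0$ is a unit too. The source-connected part of $G|_U$ is an open neighborhood of $g_0$, and its orbits are the plaques of $U$. It contains $g_t$ for small $t<0$, which is a contradiction. \end{proof}

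It remains to produce such a family on a closed manifold. We use Gompf's symplectic sum \cite{gom} along a closed transversal. Sums of this kind were introduced in Poisson geometry in \cite{imt}. Other closed 5-manifolds with a closed leafwise symplectic form, on which the conclusions of Novikov's theory fail, were constructed in \cite{ven}.

\begin{thm}\label{five} There is a closed regular Poisson manifold of dimension five and rank four which satisfies {\em (R)} and whose cotangent Lie algebroid has no Hausdorff integration. \end{thm}
\begin{proof} Let $(x,y,\theta,\phi,z)$ be the coordinates on $\T^5=(\R/\Z)^5$. Take smooth functions $f_1,f_2$ of $z$ which are positive on $(0,\frac12)$ and on $(-\frac12,0)$ respectively, and which vanish elsewhere. The form
\[ dz-f_1(z)\,dx-f_2(z)\,d\theta \]
is integrable, because $f_1f_2'-f_1'f_2=0$. Its leaves are transverse to $\partial_z$, so the closed form $\omega_0=dx\wedge dy+d\theta\wedge d\phi$ is symplectic on them.

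On $W=\{0<z<\frac12\}$ we introduce the coordinates $u=\int_{1/4}^zdz/f_1\in\R$ and $s=x-u\in\R/\Z$. They identify $W$ with $\Sp^1\times X_0$, where $X_0=\R\times\T^3$ has coordinates $(u,y,\theta,\phi)$. The leaves in $W$ are the level sets of $s$, and
\[ \omega_0=\omega_{X_0}+ds\wedge dy,\qquad \omega_{X_0}=du\wedge dy+d\theta\wedge d\phi. \]
The torus $C=\{u=y=0\}\subset X_0$ is symplectic, it has area one and its normal bundle is trivial. Choose a compactly supported function $\chi$ on $X_0$ such that $d\chi=dy$ near $C$.

Let $E$ be a rational elliptic surface with a regular fiber $F$, and scale a K\"ahler form on $E$ so that $F$ has area one. The normal bundle of $F$ is trivial and $E\setminus F$ is simply-connected \cite{gom}. The symplectic sum $(X_1,\omega_{X_1})$ of $X_0$ and $E$ is obtained by gluing $X_0\setminus C$ to $E\setminus F$ through a symplectomorphism between punctured tubular neighborhoods of $C$ and $F$. We take these neighborhoods so small that $dy-d\chi$ vanishes on the first one. Then this closed 1-form extends by zero to $X_1$.

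Define $M$ by replacing $W\subset\T^5$ with $\Sp^1\times X_1$, foliated by the level sets of $s$ and equipped with
\[ \omega=\omega_{X_1}+ds\wedge(dy-d\chi). \]
Nothing has changed outside a compact subset of $W$. So $M$ is a closed foliated manifold and $\omega$ extends by $\omega_0$ to a closed 2-form which is symplectic on the leaves. By Lemma \ref{gotay}, $M$ satisfies (R).

For small $|t|$ consider the leafwise path $\gamma_t(\theta)=(0,0,\theta,0,z_t(\theta))$, $0\leq\theta\leq1$, where $z_t'=f_2(z_t)$ and $z_t(0)=t$. If $t<0$, then $z_t(1)>t$, so the endpoints of $\gamma_t$ are distinct points of a short transversal arc and they lie in different plaques. If $t>0$, then $\gamma_t$ is a $\theta$-circle in a copy of $X_0\setminus C\subset X_1$. By moving the coordinates $(u,y)$ we can push it into the gluing region, which is contained in the simply-connected set $E\setminus F$. So $\gamma_t$ is null-homotopic in its leaf, and Lemma \ref{holonomy} applies. \end{proof}

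This completes the proof of Theorem \ref{main}.

\subsection{Some immediate consequences}
\paragraph{(1)} Every closed orientable 3-manifold has an orientable foliation with a Reeb component, by Lickorish's construction \cite{lic}; see also \cite[Ch.~8]{cc}. Proposition \ref{both} then gives the following.

\begin{coro} Every closed orientable 3-manifold, and in particular $\Sp^3$, carries a nowhere vanishing integrable Poisson structure with no Hausdorff complete symplectic realization. \qed \end{coro}

\paragraph{(2)} Both phenomena persist in higher dimensions.

\begin{coro}\label{alldim} There are closed regular Poisson manifolds which satisfy {\em (I)} but not {\em (R)} in every dimension $n\geq3$. There are also ones which satisfy {\em (R)} but not {\em (H)} in every dimension $n\geq5$. \end{coro}
\begin{proof} Multiply the previous examples by a torus $\T^k$ with the zero Poisson structure. We have $\Sigma(M\times\T^k)=\Sigma(M)\times T^*\T^k$, so the limits of units found in Step 2 of Theorem \ref{three} still violate Corollary \ref{obs}. For the second statement, note that Lemmas \ref{gotay} and \ref{holonomy} hold in any corank. \end{proof}

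\section{Analytic realizations and foliations without holonomy}\label{sec:further}

The proofs above suggest two questions. The first is whether the flat functions in Theorem \ref{five} can be avoided. The second is whether the discreteness property in Lemma \ref{kernel} is the only obstruction to (R). We take them up in turn.

\subsection{Analytic realizations}
No regularity or compactness is assumed in the next result.

\begin{thm}\label{analytic} Let $M$ be a real analytic Poisson manifold. If $M$ has a real analytic Hausdorff complete symplectic realization $\mu:S\rightarrow M$ with connected fibers, then $M$ satisfies {\em (H)}. \end{thm}
\begin{proof} Let $K^\circ$ be the union of the local bisections of $\Sigma$ which are contained in the kernel $K$ of $\mu$. It is a normal subgroupoid and, by Lemma \ref{kernel}, it meets some neighborhood of the units only in the units. Hence $G=\Sigma/K^\circ$ is a Lie groupoid and $\Sigma\rightarrow G$ is a local diffeomorphism. If $b$ is a local bisection in $K$, we can pull back the identity of Theorem \ref{cf} along $q\mapsto(b(\mu(q)),q)$, and we get $b^*\Omega=0$. By multiplicativity, translation by $b$ preserves $\Omega$. So $G$ is a symplectic groupoid, and it is enough to prove that $K^\circ$ is closed.

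Let $g$ be in the closure of $K^\circ$. Then $g\in K$; put $x=\mathtt{s}(g)$. For an analytic function $f$ on an open subset of $M$, the local bisection $\exp(df)$ acts on $S$ by the time-one flow of $X_{\mu^*f}$, which is analytic. Since $\Sigma$ is source-connected, $g$ lies on a finite product $b_0$ of such bisections. Take analytic coordinates $f_1,\dots,f_n$ around $x$. Then
\[ (y,v)\mapsto\big(\exp(v_1df_1)\cdots\exp(v_ndf_n)\,b_0\big)(y) \]
is a chart of $\Sigma$ around $g$, defined for $y$ in a connected neighborhood $V$ of $x$ and for small $v\in\R^n$. In this chart the action on $\mu^{-1}(V)$ is an analytic map $(v,q)\mapsto\Psi(v,q)$, and $v\mapsto\Psi(v,q)$ is an immersion.

Choose an analytic local section $\varsigma$ of $\mu$ around $x$. We have $\Psi(0,\varsigma(x))=\varsigma(x)$. Choose also an analytic map $\rho$ from a neighborhood of $\varsigma(x)$ to $\R^n$ such that $v\mapsto\rho(\Psi(v,\varsigma(x)))$ is a local diffeomorphism at $0$. By the implicit function theorem, after shrinking the chart, the solutions of
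\[ \rho(\Psi(v,\varsigma(y)))=\rho(\varsigma(y)) \]
form the graph of an analytic function $v(y)$ on $V$. This graph contains all the points of $K$ in the chart. The chart meets $K^\circ$, so the graph lies in $K$ over some nonempty open subset of $V$. Thus the analytic map $q\mapsto\Psi(v(\mu(q)),q)$ is the identity on a nonempty open subset of $\mu^{-1}(V)$. The set $\mu^{-1}(V)$ is connected, so this map is the identity on all of it. Therefore the whole graph lies in $K$, and $g\in K^\circ$. \end{proof}

\begin{rema} The other gap is present in the analytic category too, since Example \ref{twospheres} is real analytic. \end{rema}

\subsection{Foliations without holonomy}
We conclude with two Poisson manifolds whose leaves are the level sets of a function $t$. In both of them the monodromy groups vanish and the leaves with $t>0$ are contractible. In both, the leaves with $t\leq0$ contain a torus whose area is flat at $t=0$. The first one satisfies (R) and the second does not.

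\begin{exa} Let $M=\{(w_1,w_2,t)\in\mathbb{C}^2\times\R:\ t>0\text{ or }w_1w_2\neq0\}$ and let $\theta_j=\arg w_j$. Take a smooth function $\delta(t)$ which vanishes for $t\geq0$ and satisfies $\delta\delta'\neq0$ for $t<0$. If $\omega_{\mathrm{st}}$ is the standard form on $\mathbb{C}^2$, then $\omega=\omega_{\mathrm{st}}+\delta^2d\theta_1\wedge d\theta_2$ satisfies $\omega^2=\omega_{\mathrm{st}}^2$, so it is leafwise symplectic. On $S=M\times\R^3$, with fiber coordinates $(p,q,z)$, consider the closed form
\[ \sigma=\omega_{\mathrm{st}}-dp\wedge dq+dz\wedge dt+d\big(\delta\,(q\,d\theta_1-p\,d\theta_2)\big)=\omega-\kappa_1\wedge\kappa_2+\kappa_3\wedge dt, \]
where $\kappa_1=dp+\delta\,d\theta_1$, $\kappa_2=dq+\delta\,d\theta_2$ and $\kappa_3=dz-\delta'(q\,d\theta_1-p\,d\theta_2)$. The last expression shows that $\sigma$ is nondegenerate. It also shows that the Hamiltonian vector field $V$ of a function $f$ pulled back from $M$ is the lift of $X_f$ with $\kappa_1(V)=\kappa_2(V)=0$ and $\kappa_3(V)dt=df-i_{X_f}\omega$. This lift is affine along the fibers, so $M$ satisfies (R).

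There is no Hausdorff integration $G$. Indeed, let $c_1,c_2$ be the coordinate circles of the torus $|w_1|=|w_2|=1$. The images in $G$ of the arrows $P(c_j\times\{t\})$ would be units for $t\geq0$. By Lemma \ref{chart}(1) applied to constant paths, they would lie in the image of $\e$ for small $t<0$, so they would commute. But \eqref{disc} shows that their commutator is the image of $\e(\pm8\pi^2\delta\delta'\,dt)$, which is not a unit for small $t<0$. \end{exa}

\begin{prop}\label{torsion} There is an integrable Poisson manifold $M$ of corank one which does not satisfy {\em (R)}, although the limits of units form a subgroupoid of $\Sigma(M)$ which meets some neighborhood of the units only in the units. \end{prop}
\begin{proof} Let $Q$ be the quotient of $\T^2\times\Sp^2$ by the free involution $(\theta,v)\mapsto(-\theta,-v)$. Its fundamental group $\Z^2\rtimes\{\pm1\}$ is generated by elements of order two. The standard area form of total area one on $\T^2$ descends to a closed form $\beta$ on $Q$, and $\beta$ vanishes on $\pi_2(Q)$. Embed $Q$ in $\R^8$ and pull back $\beta$ to a bounded form on a small tubular neighborhood $U$. Put
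\[ M=(U\times\R)\cup(\R^8\times(0,\infty)),\qquad\omega=\omega_{\mathrm{st}}+\varepsilon(t)\beta. \]
Here $\varepsilon$ is smooth, $\varepsilon=0$ for $t\geq0$, $\varepsilon'\neq0$ for $t<0$, and $|\varepsilon|$ is so small that $\omega$ is leafwise symplectic. Since $d\omega=\varepsilon'dt\wedge\beta$, the monodromy groups vanish. So $M$ is integrable and $\e$ is injective on each fiber. Since $dt$ is parallel, $\e(\nu^*_x)$ is central in $\Sigma_x$.

Consider a limit of units which is not a unit. As in \eqref{units}, it has the form $P(c\times\{t_*\})\e(r_0\,dt)$, where $c$ is essential in its leaf, and there are units $P(c\times\{t_n\})\e(r_n\,dt)$ with $t_n\rightarrow t_*$ and $r_n\rightarrow r_0$. This forces $t_*\leq0<t_n$, so $t_*=0$ and $r_n=0$. Conversely, $P(c\times\{0\})$ is a limit of units for every loop $c$ in $U$. By \eqref{disc}, this arrow depends only on the homotopy class of $c$. Hence the limits of units form a subgroupoid. Those which are not units lie over essential loops, so they avoid a neighborhood of the units.

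Suppose that $\mu:S\rightarrow M$ is a Hausdorff complete symplectic realization. Fix $x_0\in Q$ and a point $q_0$ over $(x_0,0)$. Let $Y$ be the component of the submanifold $\mu^{-1}(\{x_0\}\times\R)$ which contains $q_0$. Take a loop $c$ at $x_0$ of order two and a disc $D$ in $U$ bounded by $c^2$. By \eqref{disc}, the arrows
\[ b_c(t)=P(c\times\{t\})\,\e\left(-\tfrac12\,\varepsilon'(t)\Big(\int_D\beta\Big)dt\right) \]
satisfy $b_c(t)^2=1$, and they are units for $t>0$. They define a smooth involution of $\mu^{-1}(\{x_0\}\times\R)$ which is the identity on the nonempty open set $Y\cap\{t>0\}$. An involution is an isometry of some Riemannian metric, so this one is the identity on the connected manifold $Y$.

For $t<0$, the group generated by the $b_c(t)$ therefore fixes every point of $Y$ over $(x_0,t)$. This group projects onto $\pi_1(U)$, so it contains lifts of the two standard generators of $\Z^2$. The commutator of two such lifts does not depend on their choice, because the kernel of the projection is central. By \eqref{disc}, it equals $\e(\pm\varepsilon'(t)dt)$. As $t\rightarrow0^-$, we obtain arrows which are not units, which converge to $1_{(x_0,0)}$ and which fix points arbitrarily close to $q_0$. This contradicts Lemma \ref{kernel}(2). \end{proof}

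\end{document}
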